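\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\les}{\lesssim}
\newcommand{\nm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\Hd}[1]{\dot H^{#1}}
\DeclareMathOperator{\cnx}{div}

\begin{document}

\title{A convexity inequality for the 3D Muskat equation, and a short solution of the critical Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alazard and Nguyen that the 3D Muskat equation is locally well-posed for arbitrary data in $W^{1,\infty}(\R^2)\cap\dot H^2(\R^2)$. One integration by parts yields an inequality for the linearized operator, valid in $L^p$ for all even $p$. The case $p=2$ gives the critical energy estimate, and the limit $p\to\infty$ gives both uniqueness and the bound on the slope. Global well-posedness for small data follows as well.
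\end{abstract}

\maketitle

\section{Introduction}

Consider two incompressible fluids of equal viscosity which fill a three-dimensional porous medium and move according to Darcy's law, the heavier one lying below. The Muskat problem asks for the motion of the surface between them. Suppose that this surface is a graph,
$$
\Sigma(t)=\{(x,f(t,x)):x\in\R^2\}.
$$
C\'ordoba and Gancedo \cite{CG} showed that, in suitable units, $f$ solves
\begin{equation}\label{Muskat}
\partial_tf=\frac1{2\pi}\int_{\R^2}\frac{\alpha\cdot\nabla\Delta_\alpha f}{\langle\Delta_\alpha f\rangle^3}\frac{\dd\alpha}{|\alpha|^2},
\qquad
\Delta_\alpha f(x)=\frac{f(x)-f(x-\alpha)}{|\alpha|},
\end{equation}
where $\langle s\rangle=\sqrt{1+s^2}$ and the integral is a principal value at infinity.

Alazard and Nguyen \cite{AN} solved the Cauchy problem for \eqref{Muskat} with large data of critical regularity. The purpose of this paper is to prove their theorem by elementary energy estimates. We use no earlier result on the Muskat equation, not even local existence for smooth data.

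\subsection{Scaling and critical spaces}
If $f$ solves \eqref{Muskat}, then so does $\mu^{-1}f(\mu t,\mu x)$ for any $\mu>0$. This change of unknown preserves $\nm{\nabla f}{L^\infty}$ and $\nm{\nabla^2f}{L^2}$, which are therefore called critical. We work with
$$
X=\{f\in L^\infty(\R^2):\nabla^2f\in L^2(\R^2)\},\qquad \nm fX=\nm f{L^\infty}+\nm f{\Hd2}.
$$
For $f\in X$ and $s\ge2$, we set $\nm f{\Hd s}=\nm{|D|^{s-2}\Delta f}{L^2}=\nm{|D|^{s-2}\nabla^2 f}{L^2}$. Thus $W^{1,\infty}\cap\Hd2$ consists of the Lipschitz functions in $X$. They need not decay at infinity.

\subsection{Cauchy problem}
Local well-posedness is known for smooth data \cite{CG}, and in $H^s(\R^2)$ for every $s>2$ by the work of Nguyen and Pausader \cite{NP}. At critical regularity, there are three groups of results.

\begin{enumerate}
\item[(i)] \textbf{Small data.} Constantin, C\'ordoba, Gancedo, Rodr\'iguez-Piazza and Strain \cite{CCGRPS} and Cameron \cite{Cameron} obtained global solutions under explicit bounds on the slope. Gancedo and Lazar \cite{GL} allowed any slope, provided that the $\Hd2$-norm is small.
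\item[(ii)] \textbf{Large Lipschitz data.} Chen, Nguyen and Xu \cite{CNX} treated data in $L^2$ which are close to a smooth function in the Lipschitz norm; another class of large slopes is studied in \cite{XCCHN}. The closeness condition can fail in $W^{1,\infty}\cap\Hd2$, as it does for a function equal to $2x_1\sin\log\log(1/|x|)$ near the origin.
\item[(iii)] \textbf{One-dimensional interfaces.} Large data are treated in $H^{3/2}(\R)$ by Alazard and Nguyen \cite{AN2,AN3}, and in $B^{1+1/p}_{p,1}(\R)$ by Abels, Matioc and Walker \cite{AMW}.
\end{enumerate}

The following is the main result of \cite{AN}. We know of no other proof of it in the literature.

\begin{theorem}\label{T1}
Let $f_0\in W^{1,\infty}(\R^2)\cap\Hd2(\R^2)$. There is $T>0$ such that \eqref{Muskat} has exactly one solution
$$
f\in L^\infty\big([0,T];W^{1,\infty}(\R^2)\cap\Hd2(\R^2)\big)\cap L^2\big(0,T;\Hd{5/2}(\R^2)\big)
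$$
with $f(0)=f_0$.
\end{theorem}

The equation is understood in the sense of distributions. We shall see that its right-hand side belongs to $L^\infty(0,T;L^4)$ for every $f$ in this class. A few more lines give the small data theorem of \cite{GL}, in the form stated in \cite{AN}.

\begin{theorem}\label{T2}
There is $\varepsilon_0>0$ such that, if $f_0\in W^{1,\infty}\cap\Hd2$ and
$$
(1+\nm{\nabla f_0}{L^\infty}^3)\nm{f_0}{\Hd2}\le\varepsilon_0,
$$
then the solution is global and belongs to $L^\infty([0,\infty);W^{1,\infty}\cap\Hd2)\cap L^2(0,\infty;\Hd{5/2})$.
\end{theorem}

The further result of \cite{AN} on non-Lipschitz data is not considered here.

\subsection{Strategy of the proof and plan of the paper}
The proof in \cite{AN} splits the nonlinearity into elliptic, convective and remainder terms. It commutes the equation with a weighted fractional Laplacian adapted to $f_0$, and it propagates the slope through a viscous approximation by means of H\"older estimates. We replace these steps by three observations.

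\begin{enumerate}
\item The coefficient $\langle s\rangle^{-3}$ may be changed for large $s$ so that it is bounded from below. The modified equation can be solved with no information on the slope, by plain mollification (Section~\ref{S:5}).
\item Test the linearized operator at $g$ against $g^{p-1}$. The integrand contains the exact radial derivative of a nonnegative quantity, and one integration by parts treats the elliptic and convective parts together (Section~\ref{S:3}). This gives an $\Hd2$ estimate and an $L^\infty$ stability estimate (Section~\ref{S:4}). Applied to a solution and its translates, the latter bounds the slope and shows that the modification was inactive.
\item For large data, it suffices to estimate $\nm{\Delta f-h}{L^2}$, where $h$ is a fixed test function close to $\Delta f_0$.
\end{enumerate}

Several ingredients come from earlier work. The divergence form of \eqref{Muskat}, and the integration by parts in $x$ with $x-\alpha$ fixed, are used in \cite[Section~2]{CCGRPS} to compute the evolution of $\nm f{L^2}$. The kernel that we obtain also appears in the equation for the slope in \cite[Section~4]{CCGRPS}. Our use of convexity is in the spirit of the inequality of C\'ordoba and C\'ordoba \cite{CC}; see \cite{CGSV} for $L^p$ estimates of the curvature in 2D. Testing the twice differentiated equation with $\Delta f$, the treatment of the resulting lower order terms, and the control of the slope by $\int\nm f{\Hd{5/2}}^2\dd t$ go back to \cite{GL}. Splitting critical data into a smooth part and a small part is classical. It is used for the Muskat equation in \cite{CNX}, which also contains an $L^\infty$ stability estimate for its class of solutions. Truncating a nonlinearity, comparing a solution with its translates, and the mollifier scheme \cite{MB} are standard devices. Our contribution is Proposition~\ref{P:key} and the way it is combined with them.

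\subsection{Notations}
We write $\langle u,v\rangle=\int_{\R^2}uv\dd x$ and
$$
\delta_\alpha f(x)=f(x)-f(x-\alpha),\qquad
E_\alpha f=\frac{\alpha}{|\alpha|}\cdot\nabla f-\Delta_\alpha f .
$$
The symbol $\Delta$ without subscript is the Laplacian. The constants $C,C_1,C_2$ and those implied by $\les$ are absolute. In particular, they do not depend on the parameters $M,\lambda,R,p,n$ introduced below. We fix an even function $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\section{Preliminaries}\label{S:2}

\subsection{Classical inequalities}
We use the Sobolev embeddings on $\R^2$,
\begin{equation}\label{Sob}
\Hd{1/4}\hookrightarrow L^{8/3},\qquad\Hd{1/2}\hookrightarrow L^4,\qquad\Hd{3/4}\hookrightarrow L^8,
\end{equation}
and two Gagliardo--Nirenberg inequalities \cite{Nirenberg}: for $f\in X$ and $v\in H^2$,
\begin{equation}\label{GN}
\nm{\nabla f}{L^4}\les\nm f{L^\infty}^{1/2}\nm f{\Hd2}^{1/2}\le\nm fX,
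\qquad
\nm v{L^\infty}\les\nm v{L^4}+\nm v{\Hd2}.
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{half}
\int_{\R^2}\nm{\delta_\alpha w}{L^2}^2\frac{\dd\alpha}{|\alpha|^3}=4\pi\nm w{\Hd{1/2}}^2 .
\end{equation}
Finally, the truncated Riesz transforms $\mathcal S_Ru(x)=\int_{|\alpha|>R}|\alpha|^{-3}\alpha\cdot u(x-\alpha)\dd\alpha$ of a vector field $u\in L^4$ satisfy
\begin{equation}\label{Riesz}
\big\Vert\sup_{R>0}|\mathcal S_Ru|\big\Vert_{L^4}\les\nm u{L^4},
\qquad
\nm{\mathcal S_Ru}{L^\infty}\les R^{-1/2}\nm u{L^4}.
\end{equation}
The first bound is in \cite[Chapter~II, \S4]{Stein}, and the second is H\"older's inequality. By dominated convergence, $\mathcal S_Ru\to0$ in $L^4$ as $R\to\infty$.

\subsection{Finite differences}
The identity $\Delta_\alpha u(x)=\int_0^1\frac{\alpha}{|\alpha|}\cdot\nabla u(x-s\alpha)\dd s$ gives
\begin{equation}\label{slope}
\nm{\Delta_\alpha u}{L^q}\le\nm{\nabla u}{L^q},
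\qquad
E_\alpha f=\int_0^1\frac{\alpha}{|\alpha|}\cdot\delta_{s\alpha}\nabla f\dd s .
\end{equation}

\begin{lemma}\label{L:diff}
Let $f\in X$, and let $D_\alpha$ denote either $\delta_\alpha\nabla f$ or $E_\alpha f$. Then
\begin{align}
\nm{D_\alpha}{L^4}&\les|\alpha|^{1/2}\nm f{\Hd2},\label{d4}\\
\int_{\R^2}\nm{D_\alpha}{L^8}^2\frac{\dd\alpha}{|\alpha|^3}&\les\nm f{\Hd{9/4}}^2,\label{d8}\\
\int_{\R^2}\nm{D_\alpha}{L^\infty}^2\frac{\dd\alpha}{|\alpha|^3}&\les\nm f{\Hd{5/2}}^2.\label{dinf}
\end{align}
\end{lemma}

\begin{proof}
Put $w=\Delta f$ and $\omega=\min\{1,|\alpha||\xi|\}$. By \eqref{slope}, $D_\alpha\in L^2$ and $|\widehat{D_\alpha}|\le2\omega|\xi|^{-1}|\hat w|$. In view of \eqref{Sob}, estimate \eqref{d4} follows from $\omega^2\le|\alpha||\xi|$, and \eqref{d8} follows from $\int\omega^2|\alpha|^{-3}\dd\alpha=C|\xi|$. Next, the Cauchy--Schwarz inequality gives
$$
\nm{D_\alpha}{L^\infty}^2\les\int\omega|\xi|^{-5/2}\dd\xi\int\omega|\xi|^{1/2}|\hat w|^2\dd\xi
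=C|\alpha|^{1/2}\int\omega|\xi|^{1/2}|\hat w|^2\dd\xi .
$$
Since $\int\omega|\alpha|^{-5/2}\dd\alpha=C|\xi|^{1/2}$, we obtain \eqref{dinf}.
\end{proof}

\section{Nonlinearity}\label{S:3}

\subsection{The modified equation}
Fix $M\ge1$ and set
$$
\lambda=\langle2M\rangle^{-3},\qquad F(s)=\lambda+\chi(s/M)\big(\langle s\rangle^{-3}-\lambda\big).
$$
Then
\begin{equation}\label{F}
\lambda\le F\le1,\qquad|F'|+|F''|\le C,\qquad F(s)=\langle s\rangle^{-3}\ \text{ for }|s|\le M.
\end{equation}
For $f\in X$ and $1\le R<\infty$, define
$$
N_R(f)=\frac1{2\pi}\int_{|\alpha|<R}F(\Delta_\alpha f)\,\frac{\alpha\cdot\delta_\alpha\nabla f}{|\alpha|^3}\dd\alpha .
$$
By \eqref{slope}, this integral converges absolutely in $L^2$.

\begin{lemma}\label{L:N}
Let $f\in X$. As $R\to\infty$, $N_R(f)$ converges in $L^4$ to a limit $N(f)=N_\infty(f)$. For $1\le R\le R'\le\infty$,
\begin{align}
\nm{N_R(f)}{L^4}&\les(1+\nm f{\Hd2})\nm fX,\label{N4}\\
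\nm{N_{R'}(f)-N_R(f)}{L^4+L^\infty}&\les R^{-1/2}(1+\nm fX)\nm fX.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{d4}, $\nm{N_1(f)}{L^4}\les\nm f{\Hd2}$. For finite $R'$, since $\alpha/|\alpha|^3$ has zero mean on annuli,
$$
2\pi\big(N_{R'}(f)-N_R(f)\big)=\int_{R<|\alpha|<R'}\big(F(\Delta_\alpha f)-1\big)\frac{\alpha\cdot\delta_\alpha\nabla f}{|\alpha|^3}\dd\alpha-(\mathcal S_R-\mathcal S_{R'})\nabla f .
$$
We have $|F(\Delta_\alpha f)-1|\les\nm f{L^\infty}/|\alpha|$. So, by \eqref{d4}, the integral has $L^4$-norm at most $CR^{-1/2}\nm f{L^\infty}\nm f{\Hd2}$. The last term is controlled by \eqref{Riesz} and \eqref{GN}.
\end{proof}

We shall study the modified equation
\begin{equation}\label{mod}
\partial_tf=N(f),\qquad f\in Z_T:=L^\infty(0,T;X)\cap L^2(0,T;\Hd{5/2}).
\end{equation}
By \eqref{N4}, a distributional solution satisfies $f(t)=f(0)+\int_0^tN(f)\dd\tau$, with an integrand in $L^\infty(0,T;L^4)$. By \eqref{F}, \emph{the equations \eqref{Muskat} and \eqref{mod} coincide for functions with $\nm{\nabla f}{L^\infty}\le M$.}

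\subsection{The linearized operator}
Let $G(s)=\int_0^sF$. For finite $R$, we have the divergence form
\begin{equation}\label{div}
N_R(f)=\frac1{2\pi}\cnx\int_{|\alpha|<R}G(\Delta_\alpha f)\frac{\alpha}{|\alpha|^2}\dd\alpha,
\end{equation}
where the integral converges in $L^4$ by \eqref{GN} and \eqref{slope}. Its linearization leads to the bilinear form
$$
Q_f(g,\psi)=\frac1{2\pi}\int_{|\alpha|<R}\int_{\R^2}F(\Delta_\alpha f)\,\delta_\alpha g\,\frac{\alpha\cdot\nabla\psi}{|\alpha|^3}\dd x\dd\alpha,
$$
which converges absolutely if $\nabla g\in L^q$ and $\nabla\psi\in L^{q'}$. Namely, if $f_1,f_2\in X$, $g=f_1-f_2$ and $\psi\in W^{1,4/3}$, then \eqref{div} gives
\begin{equation}\label{lin}
\langle N_R(f_1)-N_R(f_2),\psi\rangle=-\int_0^1Q_{f_2+sg}(g,\psi)\dd s .
\end{equation}
In particular, if $\psi\in C_c^\infty$ and $\Omega$ is the $R$-neighborhood of its support, then
\begin{equation}\label{cont}
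|\langle N_R(f_1)-N_R(f_2),\psi\rangle|\le R\,\nm{\nabla(f_1-f_2)}{L^2(\Omega)}\nm{\nabla\psi}{L^2}.
\end{equation}

The next inequality is the heart of the paper.

\begin{proposition}[Convexity inequality]\label{P:key}
Let $f\in X\cap\Hd{5/2}$ and $1\le R<\infty$. Assume that either $p=2$ and $g\in H^1$, or $p\ge4$ is an even integer and $g\in W^{1,4}$. Set
$$
B_\alpha(x)=g(x-\alpha)^p-g(x)^p+p\,g(x)^{p-1}\delta_\alpha g(x).
$$
Then $B_\alpha\ge0$ and
\begin{equation}\label{key}
Q_f(g,g^{p-1})\ge\frac1{2\pi p}\int_{|\alpha|<R}\int_{\R^2}\Big(\frac\lambda2-\frac C\lambda|E_\alpha f|^2\Big)B_\alpha\frac{\dd x\dd\alpha}{|\alpha|^3}.
\end{equation}
\end{proposition}

\begin{proof}
We first check integrability. Since $\nabla f\in W^{1,4}$, the function $f$ is $C^1$ with bounded gradient. If $p\ge4$, then $g\in L^4\cap L^\infty$, so $g^{p-2}\in L^2$ and $g^{p-1}\in W^{1,4/3}$. Thus $Q_f(g,g^{p-1})$ converges absolutely in both cases. By convexity and Taylor's formula,
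$$
0\le B_\alpha(x)\le p^2\big(|g(x)|+|g(x-\alpha)|\big)^{p-2}|\delta_\alpha g(x)|^2 .
$$
Hence $\int B_\alpha\dd x=O(|\alpha|^2)$, with a constant depending on $p$ and $g$. So the right-hand side of \eqref{key} converges absolutely too.

Now write $\alpha=r\theta$ with $|\theta|=1$, and $x=y+r\theta$. For fixed $(y,\theta)$, consider
$$
a(r)=F\Big(\frac{f(x)-f(y)}r\Big),\qquad
b(r)=B_\alpha(x)=g(y)^p-g(x)^p+p\,g(x)^{p-1}\big(g(x)-g(y)\big).
$$
For almost every $(y,\theta)$, the function $b$ is absolutely continuous, and
$$
ra'(r)=F'(\Delta_\alpha f)\,E_\alpha f(x),\qquad
b'(r)=p\,\delta_\alpha g(x)\;\theta\cdot\nabla(g^{p-1})(x).
$$
Since $\dd x\dd\alpha=r\dd r\dd\theta\dd y$, the second formula shows that
$$
2\pi p\,Q_f(g,g^{p-1})=\int_{\R^2}\int_{\mathbb S^1}\int_0^R\frac{a(r)}r\,b'(r)\dd r\dd\theta\dd y .
$$
For $0<r_0<R$, integration by parts gives
$$
\int_{r_0}^R\frac ar\,b'\dd r=\frac{a(R)b(R)}R-\frac{a(r_0)b(r_0)}{r_0}+\int_{r_0}^R(a-ra')\,b\,\frac{\dd r}{r^2}.
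$$
The first term on the right is nonnegative. The integral of the second in $(y,\theta)$ is $O(r_0)$. In the third, \eqref{F} and Young's inequality give
$$
a-ra'\ge\lambda-C|E_\alpha f|\ge\frac\lambda2-\frac{C^2}{2\lambda}|E_\alpha f|^2 .
$$
We integrate in $(y,\theta)$, use $r^{-2}\dd r\dd\theta=|\alpha|^{-3}\dd\alpha$, and let $r_0\to0$.
\end{proof}

\section{Nonlinear estimates}\label{S:4}

\subsection{The energy estimate}
We first apply Proposition~\ref{P:key} with $p=2$.

\begin{proposition}\label{P:energy}
There is $C_1\ge1$ such that, for $1\le R<\infty$ and all $f\in X$ with $\nabla^2f\in H^\infty$,
$$
\langle\Delta N_R(f),\Delta f\rangle\le-\frac\lambda4\nm f{\Hd{5/2}}^2+\frac{C_1}\lambda\nm f{\Hd{9/4}}^4+\frac1{2R}\nm f{\Hd2}^2 .
$$
\end{proposition}

\begin{proof}
All derivatives of $f$ are bounded, so $N_R(f)\in H^\infty$ and we may differentiate under the integral sign. Put $w=\Delta f$. The chain rule gives
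$$
\Delta\big(G(\Delta_\alpha f)\big)=F(\Delta_\alpha f)\Delta_\alpha w+F'(\Delta_\alpha f)|\Delta_\alpha\nabla f|^2 .
$$
By \eqref{div}, it follows that $\langle\Delta N_R(f),w\rangle=-Q_f(w,w)+I$, where
$$
I=\frac1{2\pi}\int_{|\alpha|<R}\int_{\R^2}w\,\frac\alpha{|\alpha|^2}\cdot\nabla\Big(F'(\Delta_\alpha f)|\Delta_\alpha\nabla f|^2\Big)\dd x\dd\alpha .
$$
By \eqref{F},
$$
|I|\les\int_{|\alpha|<R}\int_{\R^2}|w|\Big(|\delta_\alpha\nabla f|\,|\delta_\alpha\nabla^2f|+|\delta_\alpha\nabla f|^2|\Delta_\alpha\nabla f|\Big)\frac{\dd x\dd\alpha}{|\alpha|^3}.
$$
Set $m=\nm{\nabla^2f}{L^{8/3}}$ and $d_\alpha=\nm{\delta_\alpha\nabla f}{L^8}+\nm{E_\alpha f}{L^8}$. We have $\nm{\delta_\alpha\nabla^2f}{L^2}=\nm{\delta_\alpha w}{L^2}$ and $\nm{\Delta_\alpha\nabla f}{L^{8/3}}\les m$. H\"older's inequality, with $\frac38+\frac18+\frac12=1$ and $\frac38+\frac28+\frac38=1$, gives
$$
|I|\les\int_{|\alpha|<R}\big(m\,d_\alpha\nm{\delta_\alpha w}{L^2}+m^2d_\alpha^2\big)\frac{\dd\alpha}{|\alpha|^3}.
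$$
Next use \eqref{key} with $p=2$ and $g=w$. Here $B_\alpha=|\delta_\alpha w|^2$, and $\int|E_\alpha f|^2B_\alpha\dd x\les m^2d_\alpha^2$. Hence
$$
-Q_f(w,w)\le\int_{|\alpha|<R}\Big(-\frac\lambda{8\pi}\nm{\delta_\alpha w}{L^2}^2+\frac C\lambda m^2d_\alpha^2\Big)\frac{\dd\alpha}{|\alpha|^3}.
$$
Adding these bounds and using Young's inequality, we get
$$
\langle\Delta N_R(f),w\rangle\le-\frac\lambda{16\pi}\int_{|\alpha|<R}\nm{\delta_\alpha w}{L^2}^2\frac{\dd\alpha}{|\alpha|^3}+\frac C\lambda m^2\int_{\R^2}d_\alpha^2\frac{\dd\alpha}{|\alpha|^3}.
$$
By \eqref{half}, the first integral is at least $4\pi\nm w{\Hd{1/2}}^2-8\pi R^{-1}\nm w{L^2}^2$. By \eqref{Sob} and \eqref{d8}, the last term is at most $C\lambda^{-1}\nm f{\Hd{9/4}}^4$.
\end{proof}

\subsection{The stability estimate}
We now let $p$ tend to infinity.

\begin{proposition}\label{P:stab}
There is $C_2\ge1$ with the following property. Let $f_1,f_2\in Z_T$ solve \eqref{mod}, and assume that $g=f_1-f_2$ satisfies $g(0)\in L^4$. Then, for $0\le t\le T$,
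$$
\nm{g(t)}{L^\infty}\le\nm{g(0)}{L^\infty}\exp\Big(\frac{C_2}\lambda\int_0^t\big(\nm{f_1}{\Hd{5/2}}^2+\nm{f_2}{\Hd{5/2}}^2\big)\dd\tau\Big).
$$
\end{proposition}

\begin{proof}
By \eqref{N4}, $g$ is Lipschitz in time with values in $L^4$. By \eqref{GN}, it is bounded in $W^{1,4}\cap L^\infty$. So, for every even $p\ge4$, the function $\nm g{L^p}^p$ is absolutely continuous. By Lemma~\ref{L:N} and \eqref{lin}, for almost every $t$,
$$
\frac1p\ddt\nm g{L^p}^p=\langle N(f_1)-N(f_2),g^{p-1}\rangle=-\lim_{R\to\infty}\int_0^1Q_{f_2+sg}(g,g^{p-1})\dd s .
$$
The first two terms of $B_\alpha$ have the same integral, so
$$
\int_{\R^2}B_\alpha\dd x=p\int_{\R^2}g^{p-1}\delta_\alpha g\dd x\le2p\nm g{L^p}^p .
$$
This factor $p$ cancels the factor $1/p$ in \eqref{key}. Dropping the term $\lambda/2$ there and using \eqref{dinf}, we find, for any $f\in X\cap\Hd{5/2}$,
$$
-Q_f(g,g^{p-1})\les\frac1\lambda\nm g{L^p}^p\int_{\R^2}\nm{E_\alpha f}{L^\infty}^2\frac{\dd\alpha}{|\alpha|^3}\les\frac1\lambda\nm f{\Hd{5/2}}^2\nm g{L^p}^p .
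$$
Apply this with $f=f_2+sg$. Gronwall's lemma gives the desired estimate with $L^p$ in place of $L^\infty$, and with $C_2$ independent of $p$. Since $g(t)\in L^4\cap L^\infty$, we may let $p\to\infty$.
\end{proof}

\section{Well-posedness results}\label{S:5}

Fix an absolute constant $c\in(0,1)$ such that
\begin{equation}\label{c}
128\,C_1c^2\le1,\qquad4\,C_2c^2\le\log2,
\end{equation}
and set $\eta=c\lambda$. We first solve the modified equation. No Lipschitz bound is needed for this.

\begin{proposition}\label{P:exist}
For every $f_0\in X$, there exist $T>0$ and a solution $f\in Z_T$ of \eqref{mod} such that $f(0)=f_0$ and
\begin{equation}\label{small}
\int_0^T\nm f{\Hd{5/2}}^2\dd t\le2c^2\lambda .
\end{equation}
If $\nm{f_0}{\Hd2}\le\eta/2$, then $T$ may be chosen arbitrarily, and $\nm{f(t)}{\Hd2}\le\eta$ on $[0,T]$.
\end{proposition}

The proof occupies the next three subsections.

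\subsection{Approximate Cauchy problems}
Let $\rho\in C_c^\infty(\R^2)$ be even and nonnegative, with integral $1$. Let $J_n$ be the convolution with $n^2\rho(n\,\cdot)$. It is symmetric, and it is a contraction on each $L^q$ and each $\Hd s$. Consider
\begin{equation}\label{approx}
\partial_tu_n=J_nN_n(f_n),\qquad f_n=J_nu_n,\qquad u_n(0)=f_0 .
\end{equation}
The map $v\mapsto N_n(J_n(f_0+v))$ sends $H^2$ into $L^2$. By \eqref{cont}, it is globally Lipschitz from $H^2$ to $H^{-1}$. As $J_n$ is bounded from $H^{-1}$ to $H^2$, the Cauchy--Lipschitz theorem gives a global solution $u_n\in f_0+C^1([0,\infty);H^2)$. Moreover $f_n(t)\in X$ and $\nabla^2f_n(t)\in H^\infty$.

\subsection{A priori estimate}
Choose $h\in C_c^\infty(\R^2)$ with $\nm{\Delta f_0-h}{L^2}\le\eta/2$, and set
$$
Y(t)=\nm{\Delta u_n(t)-h}{L^2}.
$$
We work on the largest interval starting at $t=0$ on which $Y\le\eta$.

On this interval, $\nm{u_n}{\Hd2}\le A:=\nm{f_0}{\Hd2}+2$. So \eqref{GN} and \eqref{N4} give
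$$
\nm{u_n}X\les\nm{f_0}X+A+\nm{u_n-f_0}{L^4},
\qquad
\nm{\partial_tu_n}{L^4}\le\nm{N_n(f_n)}{L^4}\les A\nm{u_n}X .
$$
By Gronwall's lemma, there is $K_0$, depending only on $\nm{f_0}X$, such that
\begin{equation}\label{low}
\nm{f_n(t)}X+\nm{N_n(f_n(t))}{L^4}\le K_0e^{K_0t}.
\end{equation}

Next, by \eqref{approx} and Proposition~\ref{P:energy},
\begin{align*}
\ddt Y^2&=2\langle\Delta N_n(f_n),\Delta f_n\rangle-2\langle N_n(f_n),J_n\Delta h\rangle\\
&\le-\frac\lambda2\nm{f_n}{\Hd{5/2}}^2+\frac{2C_1}\lambda\nm{f_n}{\Hd{9/4}}^4+\frac1n\nm{f_n}{\Hd2}^2+2\nm{N_n(f_n)}{L^4}\nm{\Delta h}{L^{4/3}}.
\end{align*}
Write $\Delta f_n=z+J_nh$, so that $\nm z{L^2}\le Y\le\eta$. By interpolation,
\begin{align*}
\nm{f_n}{\Hd{9/4}}^4&\le8\nm z{L^2}^2\nm z{\Hd{1/2}}^2+8\nm h{\Hd{1/4}}^4\\
&\le16\eta^2\nm{f_n}{\Hd{5/2}}^2+16\nm h{\Hd{1/2}}^2+8\nm h{\Hd{1/4}}^4 .
\end{align*}
By \eqref{c}, $32C_1\eta^2/\lambda\le\lambda/4$. Therefore
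\begin{equation}\label{ode}
\ddt Y^2+\frac\lambda4\nm{f_n}{\Hd{5/2}}^2\le\frac1n\nm{f_n}{\Hd2}^2+K_h\big(1+\nm{N_n(f_n)}{L^4}\big),
\end{equation}
where $K_h$ depends only on $h$ and $\lambda$, and vanishes if $h=0$.

By \eqref{low}, for $t\le1$ the right-hand side of \eqref{ode} is bounded by some $K>0$ independent of $n$. Set $T=\min\{1,\eta^2/(4K)\}$. As long as $t\le T$ and $Y\le\eta$, we obtain
\begin{equation}\label{high}
Y(t)^2+\frac\lambda4\int_0^t\nm{f_n}{\Hd{5/2}}^2\dd\tau\le\frac{\eta^2}4+Kt\le\frac{\eta^2}2 .
\end{equation}
By continuity, $Y$ cannot reach $\eta$ on $[0,T]$. So \eqref{low} and \eqref{high} hold on all of $[0,T]$, and $f_n$ satisfies \eqref{small}.

If $\nm{f_0}{\Hd2}\le\eta/2$, we take $h=0$. Then $\nm{f_n}{\Hd2}\le Y$, and the right-hand side of \eqref{ode} is at most $K=\eta^2/n$. The same conclusions then hold for any given $T$, as soon as $n\ge4T$.

\subsection{Passage to the limit}\label{S:limit}
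By \eqref{low}, $f_n$ is bounded in $L^\infty(0,T;X)$ and $\partial_tf_n=J_n^2N_n(f_n)$ is bounded in $L^\infty(0,T;L^4)$. By the theorems of Rellich and Ascoli, a subsequence converges in $C([0,T];H^1_{\rm loc})$ to some $f$ with $f(0)=f_0$. By weak lower semicontinuity, $f$ belongs to $Z_T$ and satisfies the bounds stated in Proposition~\ref{P:exist}.

Fix $t\in[0,T]$ and $\psi\in C_c^\infty(\R^2)$. For $n\ge R$, \eqref{tail} gives
$$
\langle N_n(f_n)-N(f),\psi\rangle=\langle N_R(f_n)-N_R(f),\psi\rangle+O(R^{-1/2}),
$$
uniformly in $n$. For fixed $R$, the first term on the right tends to $0$ by \eqref{cont}. Letting $n\to\infty$ and then $R\to\infty$, we see that $\langle N_n(f_n),\psi\rangle\to\langle N(f),\psi\rangle$. Also $J_n^2\psi\to\psi$ in $L^{4/3}$. By \eqref{low} and dominated convergence, we may pass to the limit in
$$
\langle f_n(t)-f_n(0),\psi\rangle=\int_0^t\langle N_n(f_n),J_n^2\psi\rangle\dd\tau .
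$$
Hence $f$ solves \eqref{mod}, and Proposition~\ref{P:exist} is proved.\qed

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Existence.} Take $M=1+2\nm{\nabla f_0}{L^\infty}$, and let $f$ be given by Proposition~\ref{P:exist}. For $\alpha\in\R^2$, the translate $f(t,\cdot-\alpha)$ also solves \eqref{mod} and satisfies \eqref{small}. Moreover $\delta_\alpha f_0\in L^4$, by \eqref{GN} and \eqref{slope}. So Proposition~\ref{P:stab} and \eqref{c} give
\begin{equation}\label{lip}
\nm{\delta_\alpha f(t)}{L^\infty}\le e^{4C_2c^2}\nm{\delta_\alpha f_0}{L^\infty}\le2|\alpha|\,\nm{\nabla f_0}{L^\infty}.
\end{equation}
Thus $\nm{\nabla f(t)}{L^\infty}\le M$ on $[0,T]$. It follows that $f$ solves \eqref{Muskat} and belongs to the required class.

\emph{Uniqueness.} Let $f_1,f_2$ be two solutions of \eqref{Muskat} in that class, on any interval $[0,T]$, with the same initial value. Choose $M\ge1$ larger than both Lipschitz bounds. Then $f_1$ and $f_2$ solve the same equation \eqref{mod}, and Proposition~\ref{P:stab} gives $f_1=f_2$.
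\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take again $M=1+2\nm{\nabla f_0}{L^\infty}$. Then $\lambda^{-1}\les1+\nm{\nabla f_0}{L^\infty}^3$, so $\nm{f_0}{\Hd2}\le\eta/4$ if $\varepsilon_0$ is small enough. To get an $L^\infty$ bound which is uniform in time, we cut off the data. Put $\chi_k(x)=\chi(|x|/k)$. Since $\nm{\nabla\chi_k}{L^4}+\nm{\nabla^2\chi_k}{L^2}\to0$, \eqref{GN} shows that $\chi_kf_0\to f_0$ in $\Hd2$.

Fix $T>0$. For large $k$, Proposition~\ref{P:exist} gives a solution $f^k\in Z_T$ of \eqref{mod} with initial value $\chi_kf_0$, which satisfies \eqref{small} and $\nm{f^k(t)}{\Hd2}\le\eta$. As $\chi_kf_0\in L^4$, we may compare $f^k$ with the zero solution by Proposition~\ref{P:stab}. This gives $\nm{f^k(t)}{L^\infty}\le2\nm{f_0}{L^\infty}$.

The argument of \S\ref{S:limit}, with $N$ in place of $N_n$ and without mollifiers, yields a limit $f$ which solves \eqref{mod} with initial value $f_0$ and obeys the same three bounds. By \eqref{lip}, it has slope at most $M$, so it solves \eqref{Muskat}. None of these bounds depends on $T$, and the solutions obtained for different $T$ agree by uniqueness.
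\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW} H. Abels, B.-V. Matioc and C. Walker, \emph{Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\R)$}, arXiv:2612.15014.

\bibitem{AN2} T. Alazard and Q.-H. Nguyen, \emph{On the Cauchy problem for the Muskat equation. II: Critical initial data}, Ann. PDE 7 (2021), Paper No. 7.

\bibitem{AN3} T. Alazard and Q.-H. Nguyen, \emph{Endpoint Sobolev theory for the Muskat equation}, Comm. Math. Phys. 397 (2023); arXiv:2010.06915.

\bibitem{AN} T. Alazard and Q.-H. Nguyen, \emph{Quasilinearization of the 3D Muskat equation, and applications to the critical Cauchy problem}, Adv. Math. 399 (2022), 108278.

\bibitem{Cameron} S. Cameron, \emph{Global wellposedness for the 3D Muskat problem with medium size slope}, arXiv:2002.00508.

\bibitem{CNX} K. Chen, Q.-H. Nguyen and Y. Xu, \emph{The Muskat problem with $C^1$ data}, Trans. Amer. Math. Soc. 375 (2022); arXiv:2103.09732.

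\bibitem{CCGRPS} P. Constantin, D. C\'ordoba, F. Gancedo, L. Rodr\'iguez-Piazza and R. M. Strain, \emph{On the Muskat problem: global in time results in 2D and 3D}, Amer. J. Math. 138 (2016); arXiv:1310.0953.

\bibitem{CGSV} P. Constantin, F. Gancedo, R. Shvydkoy and V. Vicol, \emph{Global regularity for 2D Muskat equations with finite slope}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017); arXiv:1507.01386.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. 249 (2004), 511--528.

\bibitem{CG} D. C\'ordoba and F. Gancedo, \emph{Contour dynamics of incompressible 3-D fluids in a porous medium with different densities}, Comm. Math. Phys. 273 (2007), 445--471.

\bibitem{GL} F. Gancedo and O. Lazar, \emph{Global well-posedness for the three dimensional Muskat problem in the critical Sobolev space}, Arch. Ration. Mech. Anal. 246 (2022); arXiv:2006.01787.

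\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{NP} H. Q. Nguyen and B. Pausader, \emph{A paradifferential approach for well-posedness of the Muskat problem}, Arch. Ration. Mech. Anal. 237 (2020); arXiv:1907.03304.

\bibitem{Nirenberg} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{XCCHN} Y. Xu, S. Cameron, K. Chen, R. Hu and Q.-H. Nguyen, \emph{The Muskat problem with a large slope}, arXiv:2411.01501.

\end{thebibliography}

\end{document}
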